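# A short proof of the characterization of the parabolic Harnack inequality for non-local Dirichlet forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Liu proved that, for a regular Dirichlet form without killing, three forms of the parabolic Harnack inequality are each equivalent to the weak parabolic Harnack inequality together with upper jump smoothness. We give a short, self-contained proof. It consists of a Duhamel inequality, an elementary way of continuing caloric functions in time, and one linear recursion. The reverse volume doubling hypothesis turns out to be unnecessary.

## 1. Introduction

**Known results.** Barlow, Bass and Kumagai [1] introduced the condition (UJS) to characterize the parabolic Harnack inequality for long-range random walks. Chen, Kim and Kumagai [3] studied it on metric measure spaces. Chen, Kumagai and Wang [4, 5] obtained general characterizations for jump processes and for diffusions with jumps, using the Hunt process, its Lévy system and heat kernel estimates. Liu and Murugan [12] showed that the Harnack inequality forces the jump measure of a pure jump process to have a density. Kassmann and Weidner [8] proved the Harnack inequality on $\mathbb R^d$ with tails that are only integrable in time.

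The result reproved here is the main theorem of Liu [11]: under volume doubling and reverse volume doubling,
$$(\mathrm{wPH}_1)+(\mathrm{UJS})\iff(\mathrm{PHI}^0)\iff(\mathrm{PHI})\iff(\mathrm{PHI}^+).$$
To my knowledge, the two proofs in [11] are the only ones in this generality. Both rely on the theory developed in [10], including the equivalence of $(\mathrm{wPH}_1)$ with a heat kernel lower bound and the construction of caloric extensions.

The first proof also needs continuity of caloric functions, obtained from Poincaré and generalized capacity inequalities. The second needs Faber–Krahn and generalized capacity inequalities, an $L^2$ mean value inequality and a further nonlinear iteration. The passage from $(\mathrm{PHI}^0)$ to $(\mathrm{PHI}^+)$ then takes separate mollification, chaining and logarithmic arguments.

**What is new.** We prove the whole equivalence without these ingredients and without using any result of [10] or [11]. There are three simplifications.

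1. One Duhamel inequality, derived from $P_t^U\le P_t$, gives both a weak Harnack inequality between two time slices and a bound on the positive tail. The negative tail is included from the start.
2. These two estimates give $(\mathrm{PHI}^+)$ directly, by a linear recursion for essential suprema. No continuity or mean value theorem is needed.
3. We derive (UJS), including existence of the density, by applying $(\mathrm{PHI}^0)$ to a function pieced together from $0$, $P_t$ and $P_t^B$.

We use only textbook facts about Dirichlet forms and real functions. Reverse volume doubling is never used.

**Borrowed ideas.** Applying a weak Harnack inequality to $\sup u-u$ on shrinking cylinders is a classical device of Krylov–Safonov [9] and Fabes–Stroock [6]. Non-local versions appear in [2, 4, 11]. Estimating the time integral of the positive tail together with the weak Harnack inequality follows [8]. Lemma 1 is an analytic counterpart of the Lévy system formula. Extending $P_t^B1$ by $1$ to negative times is a standard trick for diffusions. Detecting (UJS) with exterior data of short duration goes back to [1].

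## 2. Setting and statement

The definitions are those of [10, 11].

### The space and the form

Let $(M,d)$ be a locally compact, complete, separable metric space with a Radon measure $\mu$ of full support. Write $V(x,r)=\mu(B(x,r))$. We assume volume doubling: for some $\alpha,C>0$,
$$\frac{V(x,R)}{V(y,r)}\le C\Big(\frac{R+d(x,y)}r\Big)^\alpha\qquad(0<r\le R).\tag{VD}$$
Balls are then precompact. For $B=B(x,R)$ put $\lambda B=B(x,\lambda R)$. Call $B$ *admissible* if $0<R<2\operatorname{diam}M$.

The scale function $W(x,r)$ is continuous and strictly increasing in $r$. For some $C_W\ge1$ and $0<\beta_1\le\beta_2$ it satisfies
$$C_W^{-1}\Big(\frac Rr\Big)^{\beta_1}\le\frac{W(x,R)}{W(y,r)}\le C_W\Big(\frac Rr\Big)^{\beta_2}\qquad(0<r\le R,\ d(x,y)\le R).\tag{1}$$
We write $W(B)=W(x,R)$.

Let $(\mathcal E,\mathcal F)$ be a regular Dirichlet form on $L^2(M,\mu)$ without killing part:
$$\mathcal E(v,w)=\mathcal E^{(L)}(v,w)+\iint(v(x)-v(y))(w(x)-w(y))\,j(dx,dy).\tag{2}$$
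Here $\mathcal E^{(L)}$ is strongly local, and $j(dx,dy)=\mu(dx)J(x,dy)$ is a symmetric Radon measure off the diagonal. If $\mu(N)=0$, then $j(N\times M)=j(M\times N)=0$, so the choice of $\mu$-versions is immaterial. Inequalities between functions on $M$ are meant almost everywhere. We write $(\cdot,\cdot)$ for the $L^2$ pairing and $\operatorname{av}_E$ for the average over $E$.

For open $U$, let $\mathcal F(U)$ be the closure of $\mathcal F\cap C_c(U)$ in $\mathcal F$, and let $P_t^U=e^{-t\mathcal L_U}$ be the associated semigroup on $L^2(U)$. By $P_t^Uf$ we mean $P_t^U(f|_U)$, extended by zero. Put $P_t=P_t^M$. We use these standard facts [7, §§1.3, 1.4, 4.4]:

- $\mathcal F$ is stable under truncation, and $\mathcal F\cap L^\infty$ is an algebra. For compact $X\subset U$ there is a *cutoff* $\eta\in\mathcal F\cap C_c(U)$ with $0\le\eta\le1$ and $\eta=1$ on $X$.
- $P_t^U$ is symmetric and sub-Markovian, hence an $L^1$ contraction. If $U\subset U'$ and $f\ge0$, then $P_t^Uf\le P_t^{U'}f$.
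- For $v,w\in\mathcal F$,
$$\mathcal E(v,w)=\lim_{t\downarrow0}t^{-1}(v,w-P_tw).\tag{3}$$

### Caloric functions

For a ball $B$, let $\mathcal F'(B)$ consist of those $v\in L^1_{\rm loc}(M)$ that agree with some $w\in\mathcal F$ near $\overline B$ and satisfy
$$\iint_{B\times M}(v(x)-v(y))^2\,dj<\infty.$$
This space contains $\mathcal F$ and the constants. For $\varphi\in\mathcal F(B)$, define $\mathcal E(v,\varphi)$ by (2), with $w$ in place of $v$ in the local term. The jump integral converges absolutely by the Cauchy–Schwarz inequality.

Let $I=(t_1,t_2]$. A jointly measurable function $u:I\to\mathcal F'(B)$ is *supercaloric* on $I\times B$ if the following hold.

- For each $\varphi\in L^2(B)$, the function $t\mapsto(u(t),\varphi)$ is continuous and left differentiable on $I$. It is differentiable outside a finite set independent of $\varphi$.
- For all $t\in I$ and $0\le\varphi\in\mathcal F(B)$,
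$$\frac{d_-}{dt}(u(t),\varphi)+\mathcal E(u(t),\varphi)\ge0.$$

It is *caloric* if equality holds. Constants are caloric. Both notions are preserved by time translation and by restriction to smaller cylinders. "(Super)caloric on $[s,t]\times B$" means (super)caloric on $(s',t]\times B$ for some $s'<s$.

For $Z=I\times B$, put $\operatorname{esup}_Zu=\sup_{t\in I}\operatorname{esup}_Bu(t)$, and define $\operatorname{einf}_Zu$ similarly. For $0<\theta<1$, the *tail* is
$$T_Z^\theta(u)=\int_I\ \operatorname*{esup}_{x\in\theta B}\int_{B^c}|u(\tau,y)|\,J(x,dy)\,d\tau .$$
If $u\ge0$ on $Z$, then $u_-$ vanishes there. Hence, for $Z'=I'\times B'\subset Z$ with $\theta'B'\subset\theta B$,
$$T_{Z'}^{\theta'}(u_-)\le T_Z^\theta(u_-).\tag{4}$$

### The conditions

Given $B$, $h>0$ and $\lambda\in(0,1)$, set
$$Q=(0,4h]\times B,\qquad Q_-=(h,2h]\times\lambda B,\qquad Q_+=(3h,4h]\times\lambda B.$$
Each Harnack inequality below is required for all admissible $B$, with constants independent of $B$ and $u$.

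**$(\mathrm{wPH}_1)$** There are $\delta_0,C>0$ and $\lambda_0\in(0,1)$ such that, for $0<\lambda\le\lambda_0$ and $h=\delta_0W(\lambda B)$, every $u$ that is non-negative, bounded and supercaloric on $Q$ satisfies
$$\operatorname{av}_{Q_-}u\le C\big(\operatorname{einf}_{Q_+}u+T_Q^{2/3}(u_-)\big).$$

**$(\mathrm{PHI}^+)$** There are $\delta,C>0$ and $\lambda\in(0,1)$ such that, for $h=\delta W(B)$, every $u$ that is non-negative, bounded and caloric on $Q$ satisfies
$$\operatorname{esup}_{Q_-}u+T_{Q_-}^{2/3}(u_+)\le C\big(\operatorname{einf}_{Q_+}u+T_Q^{3/4}(u_-)\big).$$

**$(\mathrm{PHI})$** The same statement without the term $T_{Q_-}^{2/3}(u_+)$.

**$(\mathrm{PHI}^0)$** There are $0<\delta_1<\delta_2<\delta_3<\delta_4$, $\lambda_1,C>0$ and $\lambda_0\in(0,1)$ such that the following holds with $h=W(\lambda_1B)$. If $u$ is bounded and caloric on $(0,\delta_4h]\times B$ and non-negative on $(0,\delta_4h]\times M$, then
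$$\operatorname{esup}_{(\delta_1h,\delta_2h]\times\lambda_0B}u\le C\operatorname{einf}_{(\delta_3h,\delta_4h]\times\lambda_0B}u.$$

**$(\mathrm{UJS})$** We have $J(x,dy)=J(x,y)\mu(dy)$ for a.e. $x$, and there is $C$ such that, for a.e. $(x,y)$,
$$J(x,y)\le\frac C{V(x,r)}\int_{B(x,r)}J(z,y)\,\mu(dz)\qquad\text{for all }0<r\le\tfrac12d(x,y).$$

**Theorem.** *Under (VD),*
$$(\mathrm{wPH}_1)+(\mathrm{UJS})\iff(\mathrm{PHI}^0)\iff(\mathrm{PHI})\iff(\mathrm{PHI}^+).$$
*When these conditions hold, $(\mathrm{PHI}^+)$ holds for every $\delta>0$, with $\lambda$ and $C$ depending on $\delta$.*

### Plan of the proof

By (1), each of $(\mathrm{wPH}_1)$ and $(\mathrm{PHI}^0)$ immediately implies the following condition, with $\gamma=\lambda_0$.

**(H)** There are $c,\gamma\in(0,1)$ and $0<\kappa<K$ such that, if $B$ is admissible and $u$ is bounded and caloric on $(t-KW(B),t]\times B$ and globally non-negative, then
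$$\operatorname{einf}_{\gamma B}u(t)\ge c\,\inf\big\{\operatorname{av}_{\gamma B}u(s):\ \kappa W(B)\le t-s<KW(B)\big\}.$$

The implications $(\mathrm{PHI}^+)\Rightarrow(\mathrm{PHI})\Rightarrow(\mathrm{PHI}^0)$ are trivial. It therefore suffices to prove
$$(\mathrm H)\Rightarrow(\mathrm{wPH}_1),\qquad(\mathrm H)+(\mathrm{UJS})\Rightarrow(\mathrm{PHI}^+),\qquad(\mathrm{PHI}^0)\Rightarrow(\mathrm{UJS}).$$
These are Propositions 4, 5 and 6. Constants never depend on the ball or the function. The constants $C$, $C_A$ and $c_A$ may change from line to line.

## 3. Two tools

### Switching off

Let $u$ be caloric on $(t_1,a]\times B$. To *switch $u$ off at time $a$* is to continue it by
$$u(t)=P^B_{t-a}u(a)\qquad(t>a).$$
The result is caloric on $(t_1,t_2]\times B$ for every $t_2>a$. Indeed, for $t>a$ it belongs to $\mathcal F(B)$, is differentiable in $L^2$, has a jointly measurable version and solves the equation. At $t=a$, its restriction to $B$ is weakly continuous and its left derivative is unchanged. We have only added one time at which the two-sided derivative may fail to exist.

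Switching off preserves boundedness and non-negativity.

### A Duhamel inequality

**Lemma 1.** *Let $u$ be non-negative, bounded and supercaloric on $Z=[s,t]\times B$. Let $U=\theta B$ with $0<\theta<1$, let $0\le f\in L^\infty(U)$, and put $\varphi_\tau=P^U_{t-\tau}f$. Then*
$$(P^U_{t-s}u(s),f)+2\int_s^t\!\iint_{U\times B^c}\varphi_\tau(x)u_+(\tau,y)\,dj\,d\tau\le(u(t),f)+2\|f\|_1T_Z^\theta(u_-).\tag{5}$$

*Proof.* We may assume that $T_Z^\theta(u_-)<\infty$. Choose a cutoff $\eta$ supported in $B$ and equal to $1$ near $\overline U$. Fix $\tau\in(s,t)$ and write
$$u(\tau)=w+v,\qquad w=\eta u(\tau),\qquad v=(1-\eta)u(\tau).$$

We have $0\le w\in\mathcal F$, and $\varphi_\tau\ge0$ lies in the domain of $\mathcal L_U$. By (3) and $P_h\varphi_\tau\ge P_h^U\varphi_\tau$,
$$\mathcal E(w,\varphi_\tau)\le\lim_{h\downarrow0}h^{-1}(w,\varphi_\tau-P_h^U\varphi_\tau)=(u(\tau),\mathcal L_U\varphi_\tau).$$
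The function $v$ vanishes near $\overline U$, is non-negative on $B$, and equals $u(\tau)$ on $B^c$. Thus
$$-\mathcal E(v,\varphi_\tau)=2\iint\varphi_\tau(x)v(y)\,dj\ \ge\ G(\tau):=2\iint_{U\times B^c}\varphi_\tau(x)u(\tau,y)\,dj.$$

Set $F(\tau)=(u(\tau),\varphi_\tau)$. In $L^2(B)$, the path $u$ is bounded and weakly continuous. The path $\varphi$ is strongly continuous, with strong derivative $\mathcal L_U\varphi_\tau$ for $\tau<t$. Hence $F$ is continuous on $[s,t]$. Dividing
$$F(\tau)-F(\tau-h)=(u(\tau)-u(\tau-h),\varphi_\tau)+(u(\tau-h),\varphi_\tau-\varphi_{\tau-h})$$
by $h$ and letting $h\downarrow0$, we obtain at every $\tau\in(s,t)$
$$F'_-(\tau)\ge-\mathcal E(u(\tau),\varphi_\tau)+(u(\tau),\mathcal L_U\varphi_\tau)\ge G(\tau).$$

Since $\|\varphi_\tau\|_1\le\|f\|_1$, the contribution of $u_-$ to $\int_s^tG$ has absolute value at most $2\|f\|_1T_Z^\theta(u_-)$. In particular $G_-$ is integrable, and (5) follows from
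$$F(t)-F(s)\ge\int_s^tG.$$

For completeness we justify this integration. By the Vitali–Carathéodory theorem [13, Theorem 2.25] applied to $G\wedge n$, the integral $\int G$ is the supremum of $\int g$ over integrable upper semicontinuous $g\le G$. For such $g$, the continuous function $F(\tau)-\int_s^\tau g$ has non-negative lower left Dini derivative throughout $(s,t)$. It is therefore non-decreasing. ∎

## 4. Estimates for supercaloric functions

In this section we assume (H), with its constants $c,\gamma,\kappa,K$.

**Lemma 2.** *For each $A>0$ there is $c_A>0$ such that, for admissible $B$ and $0\le f\in L^\infty(B)$,*
$$P_t^B1\ge c_A\quad\text{on }\tfrac9{10}B,\qquad\text{if }0\le t\le AW(B),\tag{6}$$
$$P_t^Bf\ge c_A\operatorname{av}_{\frac\gamma2B}f\quad\text{on }\gamma B,\qquad\text{if }KW(B)\le t\le AW(B).\tag{7}$$

*Proof.* Switch off the constant function $1$ at time $0$. The resulting function $u$ is non-increasing in time. By (H), the quantity $a(t)=\operatorname{einf}_{\gamma B}u(t)$ satisfies
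$$a(t)\ge c\,a(t-\kappa W(B)),\qquad a(t)=1\ \text{ for }t\le0.$$
Hence $P_t^B1\ge c^{1+A/\kappa}$ on $\gamma B$ for $t\le AW(B)$.

Let $R$ be the radius of $B$. Apply this bound to the balls $B(z,R/10)\subset B$ with $z\in\frac9{10}B$. Their scales are comparable to $W(B)$ by (1), and countably many of the balls $B(z,\gamma R/10)$ cover $\frac9{10}B$. Domain monotonicity gives (6).

For $0<s\le AW(B)$, symmetry and (6) for the ball $\gamma B$ give
$$\int_{\gamma B}P_s^Bf\,d\mu=(f,P_s^B1_{\gamma B})\ge(f,P_s^{\gamma B}1)\ge c_A\int_{\frac\gamma2B}f\,d\mu .$$
Now apply (H) to $s\mapsto P_s^Bf$ and use (VD) to get (7). ∎

From now on put $\varepsilon=\gamma/3$.

**Lemma 3.** *For each $A>0$ there are $c_A\in(0,1)$ and $C_A$ with the following property. Let $B$ be admissible, and let $u$ be non-negative, bounded and supercaloric on $Z=[s,t]\times B$, where $0<t-s\le AW(B)$.*

*(a) If $t-s\ge KW(B)$, then*
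$$c_A\operatorname{av}_{\varepsilon B}u(s)\le\operatorname{einf}_{\varepsilon B}u(t)+2T_Z^{2/3}(u_-).\tag{8}$$

*(b) If (UJS) holds, then*
$$T_Z^{2/3}(u_+)\le C_A\big(\operatorname{av}_Bu(t)+T_Z^{5/6}(u_-)\big).\tag{9}$$

*Proof.* Both terms on the left of (5) are non-negative. The first gives (a) and the second gives (b).

(a) Take $U=\frac23B$, so that $\frac\gamma2U=\varepsilon B$. By (7) and (1),
$$P^U_{t-s}u(s)\ge c_A\operatorname{av}_{\varepsilon B}u(s)\quad\text{on }\varepsilon B.$$
Apply (5) to all bounded $f\ge0$ that vanish outside $\varepsilon B$ and have $\|f\|_1=1$. Taking the infimum over $f$ gives (8).

(b) Take $U=\frac56B$ and $f=1_U$. By (6), $\varphi_\tau\ge c_A$ on $\frac9{10}U=\frac34B$. So (5) gives
$$\frac{2c_A}{\mu(B)}\int_s^t\!\iint_{\frac34B\times B^c}u_+(\tau,y)\,j(dz,dy)\,d\tau\le\operatorname{av}_Bu(t)+2T_Z^{5/6}(u_-).$$
Let $R$ be the radius of $B$. For $x\in\frac23B$ and $y\notin B$, we have $B(x,R/12)\subset\frac34B$ and $R/12\le\frac12d(x,y)$. By (UJS) and (VD), for almost all such $x,y$,
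$$J(x,y)\le\frac C{\mu(B)}\int_{\frac34B}J(z,y)\,\mu(dz).$$
The right side does not depend on $x$. Integrate against $u_+(\tau,y)\mu(dy)$ over $B^c$, take the essential supremum in $x$, and integrate in $\tau$. This proves (9). ∎

**Proposition 4.** *(H) implies $(\mathrm{wPH}_1)$.*

*Proof.* Take $\lambda_0=\varepsilon$ and $\delta_0=KC_W\varepsilon^{-\beta_2}$. Given $\lambda\le\varepsilon$, put $B'=(\lambda/\varepsilon)B\subset B$ and $h=\delta_0W(\lambda B)$. For $s\in(h,2h]$ and $t\in(3h,4h]$, (1) gives
$$KW(B')\le h\le t-s\le3\delta_0W(B').$$
By (8) on $B'$ and (4),
$$\operatorname{av}_{\lambda B}u(s)\le C\big(\operatorname{einf}_{\lambda B}u(t)+T_Q^{2/3}(u_-)\big).$$
Average over $s$ and take the infimum over $t$. ∎

## 5. The Harnack inequality with both tails

**Proposition 5.** *(H) and (UJS) imply $(\mathrm{PHI}^+)$ for every $\delta>0$.*

*Proof.* Choose $\sigma\in(0,1)$ with $KC_W\sigma^{\beta_1}\le\delta$, and put $\lambda=\varepsilon\sigma/2$. Let $B=B(x_0,R)$ be admissible and let $h=\delta W(B)$, so that $KW(\sigma B)\le h$. Let $u$ be non-negative, bounded and caloric on $Q$. We may assume that
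$$m:=\operatorname{einf}_{Q_+}u+T_Q^{3/4}(u_-)<\infty.$$

**Step 1: averages and tails.** Apply (8) on $\sigma B$ between times $s\in(0,2h]$ and $t\in(3h,4h]$. Using (4) and taking the infimum over $t$, we get
$$\operatorname{av}_{2\lambda B}u(s)\le Cm\qquad(0<s\le2h).$$
Let $b=B(x,r)\subset2\lambda B$ with $r\le R$. By (VD),
$$\operatorname{av}_bu(s)\le C(R/r)^\alpha m\qquad(0<s\le2h).\tag{10}$$
Since $2\lambda<\frac34$, we can combine (9), (10) and (4) to obtain
$$T^{2/3}_{[s,t]\times b}(u_+)\le C_A(R/r)^\alpha m\qquad(0<s<t\le2h,\ \ t-s\le AW(b)).\tag{11}$$
The choice $b=\lambda B$, $[s,t]=[h,2h]$ gives $T_{Q_-}^{2/3}(u_+)\le Cm$. It remains to bound $\operatorname{esup}_{Q_-}u$.

**Step 2: lowering an upper bound.** Let $b$ be as above, let $t\le2h$, and suppose that $s=t-KW(b)>0$. Suppose also that $u\le S$ on $Z=[s,t]\times b$ for a constant $S\ge0$.

Then $S-u$ is non-negative, bounded and caloric on $Z$, and $(S-u)_-\le u_+$ everywhere. Let $c_*\in(0,1)$ be the constant in (8) for $A=K$. Applying (8) to $S-u$ gives
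$$c_*\big(S-\operatorname{av}_{\varepsilon b}u(s)\big)\le S-\operatorname{esup}_{\varepsilon b}u(t)+2T_Z^{2/3}(u_+).$$
By (10) for the ball $\varepsilon b$ and by (11),
$$\operatorname{esup}_{\varepsilon b}u(t)\le(1-c_*)S+C(R/r)^\alpha m.\tag{12}$$

**Step 3: a linear recursion.** Fix $q\in(0,1)$ with $q^\alpha>1-c_*$. For $n\ge0$ put
$$r_n=\rho q^nR,\qquad h_n=KC_W(\rho q^n)^{\beta_1}W(B).$$
Choose $\rho>0$, independently of $B$ and $u$, so small that $\sum r_n\le\lambda R$ and $\sum h_n\le h$. Define
$$D_n=\Big(h-\sum_{k<n}h_k,\ 2h\Big]\times B\Big(x_0,\ \lambda R+\sum_{k<n}r_k\Big),\qquad S_n=\operatorname{esup}_{D_n}u.$$
Then $D_0=Q_-$ and $D_n\subset(0,2h]\times2\lambda B$.

If $(t,x)\in D_n$, then $KW(x,r_n)\le h_n$ by (1), so
$$[t-KW(x,r_n),t]\times B(x,r_n)\subset D_{n+1}.$$
Thus (12) applies with $b=B(x,r_n)$ and $S=S_{n+1}$. Countably many of the balls $B(x,\varepsilon r_n)$ cover the base of $D_n$. Therefore
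$$S_n\le(1-c_*)S_{n+1}+Cq^{-\alpha n}m.$$
The sequence $(S_n)$ is bounded because $u$ is bounded on $Q$. Iterating, we conclude that
$$\operatorname{esup}_{Q_-}u=S_0\le Cm\sum_{n\ge0}\big((1-c_*)q^{-\alpha}\big)^n\le C'm.\qquad∎$$

## 6. Necessity of (UJS)

**Proposition 6.** *$(\mathrm{PHI}^0)$ implies (UJS).*

*Proof.* Let $B=B(x_0,R)$ be admissible, and put $E_B=\{y:d(x_0,y)>2R\}$. Fix $0\le g\in\mathcal F\cap C_c(E_B)$ and $t>0$. Define
$$u(\tau)=\begin{cases}0,&\tau\le0,\\ P_\tau g,&0<\tau\le t,\\ P^B_{\tau-t}P_tg,&\tau>t.\end{cases}$$
The first two pieces match continuously in $L^2(B)$, because $g=0$ on $B$. The third is obtained by switching off at time $t$. So $u$ is bounded, globally non-negative and caloric in $B$ at all times.

Apply $(\mathrm{PHI}^0)$, translated so that $t$ is the last instant of the earlier cylinder. With $\ell=(\delta_4-\delta_2)W(\lambda_1B)$, the $L^1$ contraction property and (VD) give
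$$\operatorname{esup}_{\lambda_0B}P_tg\le C\operatorname{einf}_{\lambda_0B}P_\ell^BP_tg\le\frac C{\mu(B)}\int_BP_tg\,d\mu.$$
The constant does not depend on $t$.

Let $0\le f\in\mathcal F\cap C_c(\lambda_0B)$, and let $\eta$ be a cutoff for $\overline B\subset2B$. Then
$$(f,P_tg)\le\frac{C\|f\|_1}{\mu(B)}\,(\eta,P_tg).$$
The supports of $f$ and $g$ are disjoint, so (3) and (2) give
$$\lim_{t\downarrow0}t^{-1}(f,P_tg)=-\mathcal E(f,g)=2\iint f(x)g(y)\,dj.$$
The same holds with $\eta$ in place of $f$. Dividing by $t$, letting $t\downarrow0$ and using $\eta\le1_{2B}$, we obtain
$$\iint f(x)g(y)\,dj\le\frac C{\mu(B)}\int f\,d\mu\int g(y)J(y,2B)\,\mu(dy).$$

The measure $J(y,2B)\mu(dy)=j(2B\times dy)$ is finite on compact subsets of $E_B$. Let $f$ and $g$ be cutoffs whose supports shrink to given compact subsets of $\lambda_0B$ and $E_B$. This proves the following inequality on compact rectangles, and hence, by inner regularity and the monotone class theorem, on all Borel sets:
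$$j(dx,dy)\le\frac C{\mu(B)}J(y,2B)\,\mu(dx)\mu(dy)\qquad\text{on }\lambda_0B\times E_B.\tag{13}$$

Let $\mathcal B$ be the countable family of admissible balls with rational radius and centre in a fixed countable dense set. Given $x\ne y$ and $0<r\le\frac12d(x,y)$, choose $B\in\mathcal B$ with radius in $(r/4,r/3)$ and $x\in\lambda_0B$. Then
$$y\in E_B,\qquad2B\subset B(x,r),\qquad V(x,r)\le C\mu(B).\tag{14}$$
In particular, the rectangles $\lambda_0B\times E_B$ with $B\in\mathcal B$ cover the complement of the diagonal. By (13), $j$ has a symmetric density $J(x,y)$ with respect to $\mu\otimes\mu$. Consequently $J(x,dy)=J(x,y)\mu(dy)$ for a.e. $x$.

Since $\mathcal B$ is countable, (13) shows that outside a single $\mu\otimes\mu$-null set,
$$J(x,y)\le\frac C{\mu(B)}\int_{2B}J(z,y)\,\mu(dz)$$
for every $B\in\mathcal B$ with $(x,y)\in\lambda_0B\times E_B$. By (14), this gives (UJS) for all $r$ simultaneously. ∎

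Propositions 4, 5 and 6 complete the proof of the Theorem.
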